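# Short Proofs for Syntactic Monoids in a Category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Milius and Urbat introduced the syntactic $\mathcal D$-monoid of a language in a symmetric monoidal closed category $\mathcal D$ and gave a criterion for its existence. For commutative varieties of algebras or ordered algebras, they identified it with the quotient by the syntactic congruence and with the transition monoid of the minimal automaton. We give short, self-contained proofs of these results. Existence follows by factorizing a single morphism, one variable at a time, under fewer hypotheses. Both descriptions follow from a single identity, which covers the ordered and the unordered case together.

## 1. Introduction

Algebraic automata theory studies a language through the smallest monoid that recognizes it. Variants of this idea produce ordered monoids, idempotent semirings and associative algebras. Adámek, Milius and Urbat [1] unified them by working with monoids in a symmetric monoidal closed category $\mathcal D$. There a language is a morphism $L\colon X^\circledast\to Y$ out of a free $\mathcal D$-monoid, and $\operatorname{Syn}L$ is the smallest quotient of $X^\circledast$ recognizing $L$. Their main result has two parts:

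1. $\operatorname{Syn}L$ exists if quotients in $\mathcal D$ admit wide pushouts and satisfy certain closure and stability conditions [1, Corollary 3.10].
2. If $\mathcal D$ is a commutative variety of algebras or ordered algebras, then $\operatorname{Syn}L$ is the quotient of $X^\circledast$ by the syntactic congruence, and also the transition $\mathcal D$-monoid of the minimal automaton of $L$ [1, Theorems 3.14, 3.18, 4.7].

The aim of this paper is to prove both parts with less machinery.

In Section 3 we prove (1). The original proof first shows that the tensor squares of a family of quotients have the expected wide pushout, invoking stability for each member of the family. We bypass this step and factorize the multiplication directly. Stability is used once, and the hypothesis that quotients are closed under tensor products disappears.

In Section 4 we prove (2). The original proof verifies the congruence axioms, separately for algebras and for ordered algebras. It then compares the quotient with the transition monoid, using Goguen's minimal realization theorem and a construction of the final coalgebra. We start instead from the orbit of $L$ in $[X^\circledast,Y]$. Its transition morphism $\tau$ satisfies
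$$\tau(u)(y\cdot L)(x)=L(xuy).$$
Thus the syntactic congruence is the kernel of a $\mathcal D$-monoid morphism, and no congruence axiom needs checking. Neither Goguen's theorem, nor finality, nor part (1) is used. Section 5 deduces the characterization of regular languages.

**Related work.** The theorems and their setting are those of [1], which builds on Goguen [7]. For sets, obtaining the syntactic congruence from the minimal automaton is classical; see Eilenberg [6] or Straubing and Weil [12]. Automata of derivatives play the same role for formal series and semirings; see Reutenauer [11] and Klíma and Polák [8]. Section 4 uses this classical idea, and its kernel computation is a form of the one in [1, Theorem 4.7]. Our point is that the computation can be done first, in full generality, and then replaces the rest of that development.

In Section 3 we take the same wide pushout as [1]. Passing a multiplication to a quotient one variable at a time is familiar for coequalizers; compare Lack [9] and Porst [10].

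Other categorical treatments use additional structure. Colcombet and Petrişan [5] obtain the syntactic monoid in sets by minimizing a functor and comparing biaction recognizers with monoid recognizers. Bojańczyk [4] constructs syntactic algebras for monads on sorted sets using polynomials. Beohar, Cruchten and Struth [3] treat monads on a category with a factorization system, using fibrations of quotients and elementary translations. The last two frameworks cover algebras other than monoids, which we do not consider.

## 2. Preliminaries

**Assumptions 2.1.** Let $(\mathcal D,\otimes,I)$ be a symmetric monoidal closed category, and let $\mathcal E$ be a class of epimorphisms containing the identities. Fix a $\mathcal D$-monoid $(A,m,\iota)$ and a morphism $L\colon A\to Y$ of $\mathcal D$. The setting of [1] is $A=X^\circledast$, but our proofs work for every $A$. Associativity and unit isomorphisms are suppressed.

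**Definition 2.2.** A *quotient* of $A$ is a $\mathcal D$-monoid morphism $e\colon A\to M$ lying in $\mathcal E$. A $\mathcal D$-monoid morphism $e\colon A\to M$ *recognizes* $L$ if $L=f\circ e$ for some $f\colon M\to Y$ in $\mathcal D$. The *syntactic $\mathcal D$-monoid* $\operatorname{Syn}L$ is a quotient that recognizes $L$ and factors, by a $\mathcal D$-monoid morphism, through every quotient recognizing $L$. It is unique up to isomorphism.

In the rest of this section $\mathcal D$ is a commutative variety of algebras or ordered algebras, and $\mathcal E$ consists of the surjective morphisms. **For unordered algebras, read $\le$ as $=$.** An *embedding* is a morphism $g$ such that $g(u)\le g(v)$ implies $u\le v$.

**Remark 2.3.** We recall the basic notions in this setting.

1. Commutativity means that the morphisms $B\to C$ form a subalgebra $[B,C]$ of the power $C^{|B|}$. Its operations and order are pointwise. Hence a map into $[B,C]$ is a morphism iff it becomes one after evaluation at each element of $B$.
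2. The tensor product represents *bimorphisms*, that is, maps that are morphisms in each variable, and $I$ is free on one generator [2]. So a $\mathcal D$-monoid is an algebra of $\mathcal D$ with a monoid structure whose multiplication is a bimorphism. An example is $[B,B]$ under composition.
3. The *kernel* of a $\mathcal D$-monoid morphism $g\colon A\to N$ is the relation $g(u)\le g(v)$. It is a congruence, and the quotient by it is the image of $g$. If the kernel of a quotient $e$ is contained in that of $g$, then $e(u)\mapsto g(u)$ is a well-defined $\mathcal D$-monoid morphism. This is the usual homomorphism theorem.

**Definition 2.4.** An *action* of $A$ on $P\in\mathcal D$ is a bimorphism $(u,p)\mapsto u\cdot p$ with $1\cdot p=p$ and $u\cdot(v\cdot p)=(uv)\cdot p$. Equivalently, it is a $\mathcal D$-monoid morphism $A\to[P,P]$. The image of this morphism is the *transition $\mathcal D$-monoid* $\mathsf T(P)$.

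An *automaton* is an action together with an initial state $i\in P$ and an output morphism $f\colon P\to Y$. It determines the morphisms
$$r\colon A\to P,\quad r(u)=u\cdot i,\qquad\qquad o\colon P\to[A,Y],\quad o(p)(x)=f(x\cdot p).$$
It *accepts* the language $f\circ r$. It is *minimal* if it is *reachable* ($r$ is surjective) and *simple* ($o$ is an embedding).

Remark 4.4 checks that these notions agree with the (co)algebraic ones of [1].

**Definition 2.5.** The *syntactic congruence* of $L$ is the relation
$$u\le_L v\quad\text{iff}\quad L(xuy)\le L(xvy)\ \text{ for all }x,y\in A.$$

## 3. Existence of Syntactic $\mathcal D$-Monoids

In this section $\mathcal D$ is any symmetric monoidal closed category.

**Definition 3.1** ([1])**.** $\mathcal D$ is *stable* if for all $b\colon B\to B'$ and $c\colon C\to C'$ in $\mathcal E$, the canonical square exhibits $B'\otimes C'$ as the pushout of $b\otimes C$ and $B\otimes c$.

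In particular, a morphism that factors through both $b\otimes C$ and $B\otimes c$ then factors through $b\otimes c$.

**Theorem 3.2.** *Let $\mathcal D$ be stable. Suppose that every nonempty family of $\mathcal E$-morphisms with a common domain has a wide pushout whose diagonal lies in $\mathcal E$. Then $\operatorname{Syn}L$ exists.*

*Proof.* Let $e_k\colon A\to(M_k,m_k,\iota_k)$ range over the quotients recognizing $L$; the identity is one of them. Form their wide pushout in $\mathcal D$, with legs $h_k\colon M_k\to S$ and diagonal $e=h_k\circ e_k\in\mathcal E$. By its universal property,

> $(*)$ a morphism out of $A$ that factors through every $e_k$ factors through $e$.

In particular, $L$ factors through $e$. Next, for every $k$ we have
$$e\circ m=h_k\circ m_k\circ(e_k\otimes e_k),$$
so $e\circ m$ factors through $e_k\otimes A$. Equivalently, its curried form $A\to[A,S]$ factors through $e_k$. By $(*)$ the curried form factors through $e$, so $e\circ m$ factors through $e\otimes A$. Symmetrically, it factors through $A\otimes e$. Stability now gives $\mu\colon S\otimes S\to S$ with
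$$\mu\circ(e\otimes e)=e\circ m.$$

Equip $S$ with the multiplication $\mu$ and the unit $e\circ\iota$. Tensoring with an object is a left adjoint, so tensor products of epimorphisms are epimorphisms. Precomposed with $e\otimes e\otimes e$, $I\otimes e$ and $e\otimes I$, the three monoid laws for $S$ become those of $A$ followed by $e$. Hence they hold, and $e$ is a quotient recognizing $L$.

Finally, $h_k\circ\iota_k=e\circ\iota$, and both $h_k\circ m_k$ and $\mu\circ(h_k\otimes h_k)$ become $e\circ m$ when precomposed with the epimorphism $e_k\otimes e_k$. So each $h_k$ is a $\mathcal D$-monoid morphism, and $S=\operatorname{Syn}L$. ∎

**Remark 3.3.** The hypotheses of [1, Corollary 3.10] imply ours. They also require $\mathcal E$ to be closed under tensor products, which we did not use. As in [1], the family $(e_k)$ may be large; small wide pushouts suffice if $\mathcal D$ is $\mathcal E$-cowellpowered.

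**Example 3.4.** Stability cannot simply be omitted. Let $\mathcal D$ be the poset of subsets of $\mathbb Z$, with $B\otimes C=B+C$ and $[B,C]=\{n:n+B\subseteq C\}$, and let $\mathcal E$ contain all morphisms. Wide pushouts are unions, and $\mathcal D$-monoids are submonoids of $\mathbb Z$. The language $\emptyset^\circledast=\{0\}\subseteq Y=2\mathbb Z\cup3\mathbb Z$ is recognized by $2\mathbb Z$ and by $3\mathbb Z$. A syntactic $\mathcal D$-monoid would contain both and lie in $Y$. This is impossible, since $2+3\notin Y$.

## 4. Transition $\mathcal D$-Monoids and Syntactic Congruences

From now on $\mathcal D$ is a commutative variety of algebras or ordered algebras. Nothing from Section 3 is needed.

For $u\in A$ and $\varphi\in[A,Y]$ put
$$(u\cdot\varphi)(x)=\varphi(xu).$$
The right-hand side is a morphism in each of $x$, $u$ and $\varphi$. Moreover $1\cdot\varphi=\varphi$ and $(u\cdot(v\cdot\varphi))(x)=\varphi(xuv)$. So $A$ acts on $[A,Y]$.

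**Lemma 4.1.** *The orbit $Q=\{u\cdot L:u\in A\}$, with initial state $L$ and output $\varphi\mapsto\varphi(1)$, is a minimal automaton accepting $L$. Every minimal automaton accepting $L$ is isomorphic to it.*

*Proof.* The orbit is the image of the morphism $u\mapsto u\cdot L$. It is therefore a subalgebra of $[A,Y]$, and it is closed under the action. It is reachable by definition. Since $(x\cdot\varphi)(1)=\varphi(x)$, it accepts $L$ and its map $o$ is the inclusion.

For any automaton $(P,i,f)$ accepting $L$, the definition of $o$ gives
$$o(u\cdot p)=u\cdot o(p),\qquad o(i)=L,\qquad o(p)(1)=f(p).\tag{4.1}$$
If $P$ is minimal, $o$ is thus an embedding with image $Q$ that preserves the action, the initial state and the output. ∎

We write $\operatorname{Min}L=Q$.

**Theorem 4.2.** *The relation $\le_L$ is a congruence of the $\mathcal D$-monoid $A$. The syntactic $\mathcal D$-monoid exists, and as quotients of $A$,*
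$$\operatorname{Syn}L\;\cong\;A/{\le_L}\;\cong\;\mathsf T(\operatorname{Min}L).$$

*Proof.* Let $\tau\colon A\twoheadrightarrow\mathsf T(Q)\subseteq[Q,Q]$ be given by the action. For all $u,x,y\in A$,
$$\tau(u)(y\cdot L)(x)=((uy)\cdot L)(x)=L(xuy).\tag{4.2}$$
Every state has the form $y\cdot L$, and both $[Q,Q]$ and $Q$ are ordered pointwise. So (4.2) shows that $\le_L$ is the kernel of $\tau$. Hence $\le_L$ is a congruence and $A/{\le_L}\cong\mathsf T(Q)$.

Taking $x=y=1$ in (4.2) shows that $\tau$ recognizes $L$, via the morphism $g\mapsto g(L)(1)$.

If $L=f\circ e$ for a quotient $e$, then $L(xuy)=f\big(e(x)e(u)e(y)\big)$. So $e(u)\le e(v)$ implies $u\le_L v$. By Remark 2.3(3), $\tau$ factors through $e$ by a $\mathcal D$-monoid morphism. Thus $\mathsf T(Q)=\operatorname{Syn}L$. ∎

**Example 4.3.** Let $A$ be free on an alphabet $X_0$.

1. For sets and $Y=\{0,1\}$, the states of $Q$ are the derivatives $Lw^{-1}$ with $w\in X_0^*$, and $\mathsf T(Q)$ is the classical syntactic monoid.
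2. For posets and $Y=\{0<1\}$, the same derivatives are ordered by inclusion, and $\mathsf T(Q)$ is the syntactic ordered monoid.
3. For join-semilattices and $Y=\{0<1\}$, the states are the finite unions of derivatives, and $\mathsf T(Q)$ is the syntactic semiring.
4. For modules over a commutative semiring $Y$, the states are the linear combinations of derivatives, and $\mathsf T(Q)$ is the syntactic algebra.

**Remark 4.4.** We compare our terminology with that of [1], where $A=X^\circledast$. Call the images in $A$ of elements of $X$ *letters*.

1. In [1], transitions are morphisms $X\otimes P\to P$. By currying and freeness, these correspond bijectively to $\mathcal D$-monoid morphisms $A\to[P,P]$, that is, to actions.

2. In [1], $r$ and $o$ are introduced as the unique algebra and coalgebra homomorphisms. This means that they commute with the letters and satisfy $r(1)=i$ and $o(p)(1)=f(p)$. Our maps have these properties, and no others do. Indeed, for a morphism $h$ between actions, the elements $u$ with $h(u\cdot-)=u\cdot h(-)$ form a sub-$\mathcal D$-monoid of $A$. If it contains the letters, it is all of $A$. This forces $r(u)=u\cdot i$ and $o(p)(x)=(x\cdot o(p))(1)=f(x\cdot p)$.

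3. For ordered algebras, injectivity of $o$ is understood as order-reflection, in line with the notion of subalgebra in [1].

4. A left action reads words from right to left. Both reading directions occur in [1]. For the other one, apply Theorem 4.2 to $A^{\mathrm{op}}$ and pass to opposite monoids. The relation $\le_L$ is unchanged, and transitions are then composed in diagrammatic order.

## 5. $\mathcal D$-Regular Languages

A language is *$\mathcal D$-regular* if some automaton with a finitely presentable algebra of states accepts it. For completeness we derive [1, Theorem 5.6], by essentially the original argument.

**Assumptions 5.1.** Finitely presentable algebras of $\mathcal D$ are closed under subalgebras, quotients and finite products. This holds in every locally finite variety, where they are the finite algebras.

**Corollary 5.2.** *The following are equivalent:*

- (a) *$L$ is $\mathcal D$-regular.*
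- (b) *$\operatorname{Min}L$ has a finitely presentable carrier.*
- (c) *$\operatorname{Syn}L$ has a finitely presentable carrier.*
- (d) *Some $\mathcal D$-monoid with a finitely presentable carrier recognizes $L$.*

*Proof.* (a)⇒(b). If $P$ accepts $L$, then by (4.1) the orbit $Q$ is a subalgebra of the quotient $o[P]$ of $P$.

(b)⇒(c). If $Q$ has $n$ generators, evaluation at them embeds $[Q,Q]$ into $Q^n$. By Theorem 4.2, $\operatorname{Syn}L$ embeds into $[Q,Q]$.

(c)⇒(d) is immediate.

(d)⇒(a). Let $L=f\circ e$ for a $\mathcal D$-monoid morphism $e\colon A\to M$. Then $M$, with action $u\cdot p=e(u)p$, initial state $1$ and output $f$, accepts $L$. ∎

## 6. Conclusions and Future Work

The existence criterion of [1] reduces to factorizing $e\circ m$ in each variable. The two descriptions of $\operatorname{Syn}L$ reduce to identity (4.2). Neither argument requires the monoid to be free.

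We have not revisited the application to duality in [1, Section 6], which relies on a separate theory of local varieties of languages. It would be interesting to see whether the orbit $Q\subseteq[A,Y]$ shortens that argument too.
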